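\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\NT}{\widetilde N}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title[Dahlberg's theorem without positivity]{Dahlberg's theorem without positivity: from the maximum principle to the $L^p$ Dirichlet problem for elliptic systems}
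\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J57, 35J25. Secondary: 35B50, 42B37.}
\keywords{Agmon--Miranda maximum principle, elliptic measure, Rellich inequality, F.~and M.~Riesz theorem, reverse H\"older estimates}

\begin{document}

\begin{abstract}
Solvability of the $L^p$ Dirichlet problem above a Lipschitz graph is usually derived from positivity of elliptic measure or from a Rellich identity for self-adjoint coefficients. We treat operators that have neither property: all strongly elliptic systems with constant complex coefficients, and all equations with measurable, transversally independent, complex symmetric coefficients. We show that their elliptic measure is absolutely continuous whenever it exists as a measure. Moreover, the Agmon--Miranda maximum principle holds if and only if the Dirichlet problem is solvable for some finite $p\geq2$ and De Giorgi's estimate holds at the boundary. The proof rests on a Rellich inequality that needs no self-adjointness and controls the conormal derivative by the extent to which it changes direction.
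\end{abstract}

\maketitle

\section{Introduction}

Let $n,m\geq1$. In the half-space $\R^{1+n}_+=\{(t,x):t>0,\ x\in\R^n\}$ we study systems of $m$ equations
\[
\cL u:=-\Div(A\nabla u)=0,
\]
where $A=A(x)$ is complex, measurable, bounded and pointwise strongly elliptic. Given $f\in C_c^\infty(\R^n;\C^m)$, let $u_f$ be the energy solution with trace $f$. The Dirichlet problem is \textbf{solvable in $L^p$} if $\|\NT u_f\|_p\leq C\|f\|_p$ for all such $f$, where $\NT$ is the averaged non-tangential maximal function (see Section~\ref{s:not}). The case $p=\infty$,
\begin{equation}\label{MP}
\|\NT u_f\|_\infty\leq M\|f\|_\infty,
\end{equation}
is the \textbf{weak maximum principle} of Agmon and Miranda~\cite{Ag}. It follows from the classical form $\|u_f\|_\infty\leq M\|f\|_\infty$, and the two forms are equivalent if solutions obey Moser's local bounds.

For real equations, \eqref{MP} is automatic and produces a positive elliptic measure. That this measure has a density in a reverse H\"older class, and hence that the Dirichlet problem is solvable for some finite $p$, was proved by Dahlberg~\cite{Da} for the Laplacian above a Lipschitz graph, by Jerison and Kenig~\cite{JK} for symmetric $A$, and in \cite{KKPT,HKMP} in general. For systems, $L^2$-solvability is known for Hermitian, block and constant $A$, and for small perturbations thereof~\cite{AAM}. Of these three classes, only the Hermitian one is preserved when a Lipschitz graph is flattened. Accordingly, the classical theory of constant coefficient systems in Lipschitz domains~\cite{DKV,Sh} assumes self-adjointness.

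In the absence of positivity, the maximum principle has been obtained as a consequence of estimates at a finite exponent. This is the route of Dahlberg and Kenig~\cite{DK} for three-dimensional elasticity and of Barton~\cite{Ba} for almost real equations in the plane. A related extrapolation under boundary De Giorgi conditions is in~\cite{AM}. We ask the opposite question, which is the content of Dahlberg's theorem: does \eqref{MP} alone force solvability for some finite $p$? There is now no second exponent to interpolate with, and no Harnack inequality.

The answer is positive for a class of coefficients that we call \textbf{almost balanced} (Definitions~\ref{d:bal} and~\ref{d:almost}). It contains
\begin{enumerate}[label=(\alph*)]
\item every constant coefficient system, pulled back from the domain above any Lipschitz graph,
\item every complex symmetric equation, that is, $m=1$ and $A=A^\top$,
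\item all Hermitian systems and all block systems,
\end{enumerate}
along with an $L^\infty$-neighborhood of each.

\begin{theorem}\label{t:main}
Let $A$ be almost balanced. The following are equivalent.
\begin{enumerate}
\item The weak maximum principle \eqref{MP} holds.
\item There are $p\in[2,\infty)$ and $C$ such that $\NT u_f\leq C\,\mathcal M(|f|^p)^{1/p}$ everywhere on $\R^n$, for all $f\in C_c^\infty$.
\item The Dirichlet problem is solvable in $L^p$ for some $p\in[2,\infty)$, and $\cL$ satisfies the boundary De Giorgi estimate \eqref{DG}.
\end{enumerate}
In this case, let $p$ be as in \textup{(ii)} and $p<r<\infty$. For every $f\in L^r$ there is a unique weak solution $u$ with $\NT u\in L^r$ that converges non-tangentially to $f$ almost everywhere.
\end{theorem}

When $n=1$, estimate \eqref{DG} always holds, so the maximum principle is equivalent to solvability for one finite $p\geq 2$. In class (c), solvability for finite exponents is already known. The point of the theorem lies in (a) and (b), where we know of no earlier result of this kind.

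The qualitative part of Dahlberg's theorem survives even without \eqref{MP}, as a theorem of F.~and M.~Riesz type.

\begin{theorem}\label{t:riesz}
Let $A$ be almost balanced and let $v$ be a $W^{1,2}$-solution that vanishes on a boundary ball. If its conormal derivative on that ball is a measure, then this measure is absolutely continuous.
\end{theorem}

This result is local. It therefore applies to the Green function of any constant coefficient system as above in any bounded Lipschitz domain: if $|u_f(X)|\leq C\|f\|_\infty$ holds at a single point $X$, then $u_f(X)$ is given by an integrable Poisson kernel.

Two limitations should be stated. We characterize the maximum principle but do not assert that it always holds. We also do not reach all $t$-independent coefficients. In particular, the real non-symmetric case~\cite{HKMP} is not contained in Theorem~\ref{t:main}, see Section~\ref{s:open}.

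\subsection{Principal ideas for the proof of Theorem~\ref{t:main}}

Elliptic measure is the conormal derivative $k$ of a solution $v$ to the adjoint system that vanishes at the boundary. The maximum principle is a scale-invariant $L^1$-bound for $k$, which we must improve to an $L^q$-bound with $q>1$.

The \textbf{first idea} is that Rellich's identity needs much less than self-adjointness when $k$ points in a fixed direction. Write $k=\nu\mu$ with $\nu\in\C^m$ and $\mu$ real. For constant coefficients, the gradient of the fundamental solution is odd, so its quadratic form vanishes on $\nu\mu$. We express this cancellation through the operators $L_\tau$ that the Fourier transform in $t$ attaches to $\cL$, following the point of view of Auscher, B\"ohnlein and Egert~\cite{ABE}. Combining it with the translation method of Nirenberg and Savar\'e~\cite{Sa} and the $L^2$-theory of the Dirac operator $DB$, we bound $\nabla v$ by the component of $k$ orthogonal to $\R\nu$. The estimate holds at a variable distance from the boundary, so it can be used in stopping time arguments.

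The \textbf{second idea} is that a finite measure cannot keep changing direction. The averages of $dk/d|k|$ form a bounded martingale, so between two suitable stopping times $k$ has an almost fixed direction. The Rellich inequality then excludes concentration, and an iteration in the spirit of Gehring~\cite{Ge} yields $q>1$. Reducing to a fixed direction is a familiar principle from the characterizations of $H^1$ by Janson~\cite{Ja} and Uchiyama~\cite{Uc}.

\subsection{Structure of the paper and additional findings}

Sections~\ref{s:not}--\ref{s:layer} are preparatory. The two ideas are carried out in Sections~\ref{s:rellich} and~\ref{s:stop}. Section~\ref{s:far} controls elliptic measure far from its pole, and Section~\ref{s:proof} assembles the proof. Section~\ref{s:far} needs no structural assumption. It shows that for \emph{every} $t$-independent system the maximum principle improves itself to H\"older decay at the boundary (Theorem~\ref{t:DG}).

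\section{Notation}\label{s:not}

\begin{itemize}
\item Inner products and dual pairings $\langle\cdot,\cdot\rangle$ are linear in the first entry. We omit target spaces of functions. If $k$ is a $\C^m$-valued distribution and $\phi$ is a real test function, then $k(\phi)\in\C^m$. The total variation of a measure is $|k|$.
\item We put $[u]_F=(\fint_F|u|^2)^{1/2}$ and
\[
T(x,r)=(0,r)\times B(x,r),\qquad W(t,x)=(t/2,2t)\times B(x,t).
\]
\item We let $\NT u(x)=\sup_{t>0}[u]_{W(t,x)}$. Non-tangential convergence to $f$ at $x$ means $[u-f(x)]_{W(t,x)}\to0$ as $t\to0$. The Hardy--Littlewood maximal operator is $\mathcal M$.
\item For a unit vector $\nu\in\C^m$, the real-linear orthogonal projection onto $(\R\nu)^\perp$ is $\Pi_\nu\xi=\xi-\re\langle\xi,\nu\rangle\nu$.
\item The Fourier transform in $t$ is $\widehat U(\tau)=\int e^{-i\tau t}U(t)\,dt$.
\item An \textbf{$\eta$-height} is an $\eta$-Lipschitz function $h$ on $\R^n$ with $0<\inf h\leq\sup h<\infty$.
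\item Constants $C$ depend on $n$, $m$ and ellipticity. Further dependencies are announced or shown by subscripts.
\end{itemize}

If $r$ is a $\frac1{100}$-height and $F\subseteq\R^n$, then Vitali's lemma gives balls $B_l=B(y_l,r(y_l))$ with $y_l\in F$ that cover $F$, such that the $\frac15B_l$ are disjoint. The balls $4B_l$ then have bounded overlap. We call this an \textbf{$r$-cover} of $F$.

\section{Function spaces and boundary solutions}

\begin{assumption}[Ellipticity]\label{a:ell}
There is $\kappa>0$ such that $\|A\|_\infty\leq\kappa^{-1}$ and $\re\langle A(x)\xi,\xi\rangle\geq\kappa|\xi|^2$ for $x\in\R^n$ and $\xi\in\C^{m(1+n)}$.
\end{assumption}

Let $\dot W^{1,2}_0$ be the space of functions on $\R^{1+n}_+$ with gradient in $L^2$ and trace zero. It obeys Hardy's inequality $\|w/t\|_2\leq2\|\partial_tw\|_2$. The energy solution $u_f$ is the unique weak solution that differs from a $C_c^\infty$-extension of $f$ by an element of $\dot W^{1,2}_0$.

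\begin{definition}
A \textbf{boundary solution} for $\cL$ in a cylinder $(0,H)\times B$ is a weak solution $v\in W^{1,2}((0,H)\times B)$ with trace zero on $B$. Its \textbf{conormal derivative} $k$ is defined by
\[
\langle k,\phi(0,\cdot)\rangle=\iint_{t>0}\langle A\nabla v,\nabla\phi\rangle
\]
for $\phi\in W^{1,2}$ vanishing on the top and the sides. We write $E_v(x,r)=[\nabla v]_{T(x,r)}$.
\end{definition}

Thus $k\in H^{-1/2}_{\mathrm{loc}}(B)$, and the extension of $v$ by zero to $t<0$ satisfies $\cL v=k\otimes\delta_{t=0}$. The \textbf{boundary De Giorgi estimate} asks for $\alpha>0$ and $C$ such that every boundary solution $u$ for $\cL$ in any $T(x,R)$ satisfies
\begin{equation}\label{DG}
[u]_{T(x,r)}\leq C(r/R)^\alpha[u]_{T(x,R)}\qquad(0<r\leq R).
\end{equation}

We freely use Caccioppoli's inequality and Meyers' higher integrability of gradients~\cite{Me}. By odd reflection, both hold for boundary solutions up to $t=0$, and for $n=1$ they imply \eqref{DG}. In the interior, $t$-derivatives of solutions are again solutions. We also need three elementary estimates:
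\begin{align}
E_v(y,s)&\leq(r/s)^{\frac{n+1}2}E_v(x,r)&&\text{if }T(y,s)\subseteq T(x,r),\label{triv}\\
|k(\phi)|&\leq Cr^{n+1}\|\nabla\phi\|_\infty E_v(x,r)&&\text{if }\phi=0\text{ outside }B(x,r),\label{kphi}\\
[u]_{T(x,r)}^2&\leq C\fint_{B(x,2r)}\sup_{t\leq r}[u]_{W(t,y)}^2\,dy.\label{fub}
\end{align}
For \eqref{kphi}, test with $(1-t/r)_+\phi$. Estimate \eqref{fub} is Fubini's theorem on dyadic strips.

Given a height $h$, we equip $W^{1,2}(\R^n)$ with the equivalent norm
\[
\|f\|_h^2=\|f\|_2^2+\|h\nabla_xf\|_2^2
\]
and $W^{-1,2}(\R^n)$ with the dual norm $\|\cdot\|_{h,*}$.

\section{Balanced coefficients}

As in \cite{ABE}, for $\tau\neq0$ let $S_\tau=[i\tau,\nabla_x]^\top$ and
\[
L_\tau=L^A_\tau=S_\tau^*AS_\tau\colon W^{1,2}(\R^n)\to W^{-1,2}(\R^n).
\]
By the Lax--Milgram lemma, $\|S_\tau L_\tau^{-1}\ell\|_2\leq\kappa^{-1}\|\ell\|_{W^{-1,2}_\tau}$, where the last norm is dual to $\|S_\tau\cdot\|_2$.

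Let $\varphi$ be real and Lipschitz. If $u$ solves the system with coefficients $A$, then $u(t+\varphi(x),x)$ solves the one with coefficients
\[
A_\varphi=J^*AJ,\qquad J=\begin{bmatrix}1&0\\-\nabla\varphi&1\end{bmatrix}.
\]
Since $S_\tau e^{-i\tau\varphi}=e^{-i\tau\varphi}JS_\tau$, we have
\begin{equation}\label{gauge}
(L_\tau^{A_\varphi})^{-1}=e^{i\tau\varphi}(L^A_\tau)^{-1}e^{-i\tau\varphi}.
\end{equation}

\begin{definition}\label{d:bal}
We call $A$ \textbf{balanced} if for every $\nu\in\C^m$ and every real $\mu\in L^2(\R^n)$ the imaginary part of
\[
\mathfrak q_\tau(\mu):=\int_{\R^n}\mu\,\langle L_\tau^{-1}(\nu\mu),\nu\rangle\,dx
\]
is an even function of $\tau$.
\end{definition}

This property is preserved by translations and dilations. It is also preserved by $A\mapsto A^*$, which conjugates $\mathfrak q_\tau(\mu)$.

\begin{lemma}
The coefficients in the classes \textup{(a)}, \textup{(b)} and \textup{(c)} are balanced.
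\end{lemma}

\begin{proof}
In class (a) we have $A=A^0_\varphi$ with $A^0$ constant. The symbol $\sigma(\tau,\xi)$ of $L_\tau^{A^0}$ is even in $(\tau,\xi)$. With the unitary Fourier transform $\mathcal F_x$, formula \eqref{gauge} gives
\[
\mathfrak q_\tau(\mu)=\int\langle\sigma(\tau,\xi)^{-1}\nu,\nu\rangle\,|\mathcal F_x(e^{-i\tau\varphi}\mu)(\xi)|^2\,d\xi.
\]
As $\mu$ is real, the second factor is also even in $(\tau,\xi)$. Hence $\mathfrak q_\tau(\mu)=\mathfrak q_{-\tau}(\mu)$.

In class (b), the operators $L_\tau$ and $L_{-\tau}$ are transposes of each other for the bilinear pairing $\int fg$, and the same equality follows. For Hermitian $A$ the number $\mathfrak q_\tau(\mu)$ is real. For block $A$, that is, without mixed derivatives in $t$ and $x$, we have $L_\tau=L_{-\tau}$.
\end{proof}

\section{Layer potentials at a variable height}\label{s:layer}

Let $\ell\in H^{-1/2}(\R^n)$ have compact support. By Plancherel's theorem, $\|\ell\|_{W^{-1,2}_\tau}$ is $O(|\tau|^{-1/2})$ on $|\tau|\leq1$ and square integrable on $|\tau|\geq1$. We may therefore define the gradient of the single layer potential by
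\[
\widehat{\nabla\cS\ell}(\tau)=S_\tau L_\tau^{-1}\ell\in(L^1+L^2)(\R;L^2).
\]
It is curl-free, so it is the gradient of some $\cS\ell\in W^{1,2}_{\mathrm{loc}}$, and $\cL\cS\ell=\ell\otimes\delta_{t=0}$. The only deep result that we use is the following consequence of the first-order approach.

\begin{theorem}[{\cite[Sec.~7]{Ro}, based on \cite{AKM} and \cite[Sec.~5]{AA}}]\label{t:kato}
Under Assumption~\ref{a:ell}, $\|\NT(\nabla\cS g)\|_2\leq C\|g\|_2$ for compactly supported $g\in L^2$. The same holds in the lower half-space.
\end{theorem}

Let us match the definitions. In the notation of \cite[Sec.~6]{ABE}, these references bound the functions $\mp e^{-tDB}\chi^\pm(DB)[g,0]^\top$ on $\pm t>0$. Their joint Fourier transform at $\tau\neq0$ is
\[
-(i\tau+DB)^{-1}[g,0]^\top=\overline A S_\tau L_\tau^{-1}g,
\]
where $\overline A\xi=[(A\xi)_\perp,\xi_\parallel]^\top$ is invertible in $L^\infty$. So they differ from $\overline A\nabla\cS g$ by a polynomial in $t$, which is zero because both decay as $|t|\to\infty$.

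\begin{definition}
If $\varphi$ or $-\varphi$ is a height, we put $P_\varphi\ell(x)=P^A_\varphi\ell(x)=(\partial_t\cS\ell)(\varphi(x),x)$.
\end{definition}

This makes sense since $\partial_t\cS\ell$ is smooth in $t\neq0$ with values in $W^{1,2}_{\mathrm{loc}}$. Let $\omega$ be an even mollifier on $\R$. For compactly supported $\ell,g\in L^2$, mollification in $t$ yields
\begin{equation}\label{Pform}
\langle P_\varphi\ell,g\rangle=\lim_{\eps\to0}\frac1{2\pi}\int\widehat\omega(\eps\tau)\,i\tau\,\langle e^{i\tau\varphi}L_\tau^{-1}\ell,g\rangle\,d\tau.
\end{equation}

\begin{lemma}\label{l:P}
Let $h$ be a $1$-height. The operators $P_{\pm h}$ extend to $W^{-1,2}$, and
\[
\|P^A_{\pm h}\ell\|_h\leq C\|\ell\|_{h,*},\qquad\|(P^A_{\pm h}-P^{A'}_{\pm h})\ell\|_h\leq C\|A-A'\|_\infty\|\ell\|_{h,*}
\]
whenever $A,A'$ satisfy Assumption~\ref{a:ell}.
\end{lemma}

\begin{proof}
First let $h$ be a $2$-height and let $U$ be a solution in the upper half-space. For fixed $x$, we bound $U$ and $\nabla U$ at $(h(x),x)$ by the one-dimensional Sobolev inequality on $|t-h(x)|<h(x)/8$. Then we apply Caccioppoli's inequality to $U$ and $\partial_tU$ above the balls of an $(h/200)$-cover and sum up. This gives the first estimate in
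\begin{equation}\label{slice}
\|U(h(\cdot),\cdot)\|_h^2\leq C\int_{1/2}^2\|U(sh(\cdot),\cdot)\|_2^2\,ds\leq C\|\NT U\|_2^2,
\end{equation}
and the second one is Fubini's theorem. The lower half-space is analogous. Theorem~\ref{t:kato} now yields $\|P_{\pm h}g\|_h\leq C\|g\|_2$.

By \eqref{gauge} and \eqref{Pform}, the adjoint of $P^A_\varphi$ is $-P_{-\varphi}^{(A^*)_\varphi}$. Duality gives $\|P_{\pm h}\ell\|_2\leq C\|\ell\|_{h,*}$. If $h$ is a $1$-height, we insert this bound for the heights $sh$ into the first inequality of \eqref{slice} and obtain the first claim. The extension agrees with the original definition for compactly supported $\ell\in H^{-1/2}$, as one sees by mollifying $\ell$.

The integrals in \eqref{Pform} are holomorphic in $A$. They are averages of $\langle P_{\varphi-c}\ell,g\rangle$ over small constants $c$, so they obey the bound just proved. The second claim follows from Cauchy's estimate along the segment from $A$ to $A'$.
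\end{proof}

The next lemma is the only place where balanced coefficients are used.

\begin{lemma}\label{l:cancel}
Let $\eta\leq\kappa/2$, let $A^0$ be balanced with $\|A-A^0\|_\infty\leq\eta$, and let $h$ be an $\eta$-height. For unit vectors $\nu$ and real $\mu\in W^{-1,2}$,
\[
\big|\re\langle(P^A_h+P^A_{-h})\nu\mu,\nu\mu\rangle\big|\leq C\eta\|\mu\|_{h,*}^2.
\]
\end{lemma}

\begin{proof}
By density, assume that $\mu\in L^2$ has compact support. By Lemma~\ref{l:P} we may replace $P^A_{\pm h}$ with the operator $P_\pm$ defined at the same height for the coefficients $A^0_{\mp h/2}$. The formula in Definition~\ref{d:bal}, for $A^0$, defines a complex quadratic form on complex functions. By \eqref{gauge} and \eqref{Pform},
\[
\langle P_\pm\nu\mu,\nu\mu\rangle=\lim_{\eps\to0}\frac1{2\pi}\int\widehat\omega(\eps\tau)\,i\tau\,\mathfrak q_\tau(e^{\pm i\tau h/2}\mu)\,d\tau.
\]
We have
\[
\mathfrak q_\tau(e^{i\tau h/2}\mu)+\mathfrak q_\tau(e^{-i\tau h/2}\mu)=2\mathfrak q_\tau\big(\cos(\tfrac{\tau h}2)\mu\big)-2\mathfrak q_\tau\big(\sin(\tfrac{\tau h}2)\mu\big).
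\]
Since $A^0$ is balanced, the imaginary part of the right-hand side is even in $\tau$. As $\widehat\omega$ is real and even, $\re\langle(P_++P_-)\nu\mu,\nu\mu\rangle=0$.
\end{proof}

\section{A Rellich inequality without self-adjointness}\label{s:rellich}

\begin{proposition}\label{p:rellich}
There are $\eta,\beta\in(0,\frac1{100})$, depending only on $n,m,\kappa$, with the following property. Suppose that $\|A-A^0\|_\infty\leq\eta$ for some balanced $A^0$. Let $v$ be a boundary solution in $T(z,4R)$ with conormal derivative $k$, and let $h$ be an $\eta$-height with $h\leq R$ on $B(z,4R)$. Then for all unit vectors $\nu$,
\begin{equation}\label{rellich}
\int_{B(z,R)}\frac1{h(x)}\int_0^{h(x)}|\nabla v|^2\,dt\,dx\leq CR^nE_v(z,4R)^2+C\sum_lr_l^{-n}|\Pi_\nu k(\phi_l)|^2.
\end{equation}
Here $r_l=\beta h(y_l)$ for points $y_l\in B(z,3R)$ such that the balls $B(y_l,4r_l)$ have bounded overlap, and the $\phi_l$ are smooth functions supported in $B(z,2R)\cap B(y_l,2r_l)$ with $0\leq\phi_l\leq1$ and $|\nabla\phi_l|\leq C/r_l$.
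\end{proposition}

\begin{definition}\label{d:almost}
We call $A$ \textbf{almost balanced} if it lies within this distance $\eta$ of a balanced matrix function.
\end{definition}

If $k$ takes values in $\R\nu$, the sum in \eqref{rellich} vanishes, and constant heights $h\to0$ give an estimate of the classical Rellich type.

\begin{proof}
We assume $z=0$ and $R=1$, and we replace $h$ by $\min(h,1)$. Put $E_0=E_v(0,4)$. We will choose a large $\sigma\geq1$ and a small $\theta\leq1/3$, then $\eta\leq(2\sigma+1)^{-1}$, and finally $\beta$.

\step{Step 1: Localization.} Take $\psi\in C_c^\infty(B(0,2))$ with $0\leq\psi\leq1$ and $\psi=1$ on $B(0,1)$. Take $\psi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\Psi=\psi_0(t)\psi(x)$, $\ell=\psi k$ and $V=\Psi v$, extended by zero. On $\R^{1+n}$,
\begin{equation}\label{Veq}
\cL V=\ell\otimes\delta_{t=0}+g-\Div G,\qquad g=-A\nabla v\cdot\nabla\Psi,\quad G=A(v\nabla\Psi).
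\end{equation}
The functions $g,G$ vanish outside $T(0,2)$, and $\|g\|_2+\|G\|_2+\|\partial_tG\|_2\leq CE_0$. The Fourier transform gives
\[
\partial_tV=\partial_t\cS\ell+Z,\qquad\widehat Z=i\tau L_\tau^{-1}(\widehat g+S_\tau^*\widehat G).
\]
We have
\[
\|S_\tau\widehat Z\|_2\leq C(\|\widehat g\|_2+\|\tau\widehat G\|_2),\qquad\|\widehat Z\|_2\leq C\big(\min(|\tau|^{-1/2},|\tau|^{-1})\|\widehat g\|_2+\|\widehat G\|_2\big).
\]
Compact support in $t$ gives $\|\widehat g(\tau)\|_2\leq CE_0$, so the second bound is integrable in $\tau$. Hence $\|\nabla Z\|_2+\sup_t\|Z(t)\|_2\leq CE_0$. Put $Z_s(x)=Z(sh(x),x)$. Then $\|Z_s\|_2\leq\|Z(0)\|_2+|s|^{1/2}\|\partial_tZ\|_2$, and the chain rule yields
\begin{equation}\label{Z}
\int_{-S}^S\|Z_s\|_h^2\,ds\leq C_SE_0^2\qquad(S\geq1).
\end{equation}

\step{Step 2: Straightening the height.} Define
\[
Y(s,x)=\frac{V(sh(x),x)}{h(x)},\qquad\nabla_h=[\partial_s,h\nabla_x]^\top,\qquad e(S)^2=\int_0^S\|\nabla_hY(s)\|_2^2\,ds,
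\]
and $\cE=e(1)+E_0<\infty$. The function $Y$ vanishes for $s\leq0$, and for almost every $s\in\R$,
\begin{equation}\label{dY}
\partial_sY(s)=P_{sh}\ell+Z_s.
\end{equation}
If $\Phi(s,x)=\phi(sh(x),x)$, then at $t=sh(x)$ we have
\[
\nabla V=\nabla_hY-[0,(s\partial_sY-Y)\nabla h]^\top,\qquad h\nabla\phi=\nabla_h\Phi-[0,s\partial_s\Phi\nabla h]^\top.
\]
In particular, the left-hand side of \eqref{rellich} is at most $Ce(1)^2$.

Consider the form $\mathfrak a(Y,\Phi)=\iint_{\R^{1+n}}\langle A\nabla_hY,\nabla_h\Phi\rangle\,ds\,dx$, which is invariant under translations in $s$. Let $\Phi\in W^{1,2}$ vanish for $s\geq S$, where $S\geq1$. Testing \eqref{Veq} with $\phi$ and substituting $t=sh(x)$ gives
\begin{equation}\label{Yeq}
|\mathfrak a(Y,\Phi)-\langle\ell,\Phi(0)\rangle|\leq C_S\big(\eta\,e(S)+E_0\big)\|\nabla_h\Phi\|_{L^2(s>0)}.
\end{equation}
Here we used $|\nabla h|\leq\eta$, $h\leq1$, Poincar\'e's inequality in $s$ for $Y$ and $\Phi$, and $|G(sh(x),x)|^2\leq s\int|\partial_tG(t,x)|^2\,dt$.

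\step{Step 3: A priori bounds.} The choice $\Phi=(1-s)_+f$ in \eqref{Yeq} shows that $\|\ell\|_{h,*}\leq C\cE$. Apply Lemma~\ref{l:P} to $|s|h$, noting that $\|\cdot\|_{|s|h}$ increases with $|s|$. We get
\begin{equation}\label{Ps}
\|P_{sh}\ell\|_h\leq C\max(1,s^{-2})\,\cE\qquad(0<|s|\leq2\sigma+1),
\end{equation}
with $C$ independent of $\sigma$. By \eqref{Z} and \eqref{dY},
\begin{equation}\label{dYbound}
\int_{1/2}^{2\sigma+1}\|\partial_sY\|_h^2\,ds\leq C\sigma\cE^2+C_\sigma E_0^2.
\end{equation}
Pick $s_0\in(\frac12,1)$ with $\|h\nabla_xY(s_0)\|_2\leq2e(1)$. Integrating $\partial_sY$ from $s_0$, we find $e(2\sigma+1)\leq C_\sigma\cE$.

\step{Step 4: Coercivity.} Let $H(s)=Y(s+1)-Y(s)$. Take $\zeta(s)\in[0,1]$ equal to $1$ for $s\leq\sigma$ and to $0$ for $s\geq2\sigma$, with $|\zeta'|\leq1/\sigma$. The function $\Phi=\zeta^2H$ satisfies $\Phi(-1)=0$ and $\Phi(0)=Y(1)$. Translation invariance gives $\mathfrak a(H,\Phi)=\mathfrak a(Y,\Phi(\cdot-1))-\mathfrak a(Y,\Phi)$. Two applications of \eqref{Yeq} yield
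\[
|\mathfrak a(H,\zeta^2H)+\langle\ell,Y(1)\rangle|\leq C_\sigma(\eta\cE+E_0)\cE.
\]
On $(-1,0)$ we have $H(s)=Y(s+1)$. Ellipticity and Young's inequality therefore give
\[
\re\mathfrak a(H,\zeta^2H)\geq\frac\kappa2e(1)^2-\frac C{\sigma^2}\int_\sigma^{2\sigma}\|H\|_2^2\,ds.
\]
The last integral is controlled by \eqref{dYbound}. Thus
\begin{equation}\label{coer}
\frac\kappa2e(1)^2\leq-\re\langle\ell,Y(1)\rangle+\frac C\sigma\cE^2+C_\sigma(\eta\cE+E_0)\cE.
\end{equation}

\step{Step 5: Cancellation.} We split $Y(1)=Y(\theta)+(Y(1)-Y(\theta))$. Let $\zeta_\theta(s)$ be $1$ on $(0,\theta)$, $\log s/\log\theta$ on $(\theta,1)$, and $0$ afterwards. By Hardy's inequality, $\|\zeta_\theta'Y\|_2\leq2e(1)/|\log\theta|$. Taking $\Phi=\zeta_\theta Y$ in \eqref{Yeq}, we obtain
\[
e(\theta)^2\leq C|\log\theta|^{-1}\cE^2+C(\eta\cE+E_0)\cE.
\]
Next, the choice $\Phi(s)=Y(\theta-s)$ gives
\begin{equation}\label{small}
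|\langle\ell,Y(\theta)\rangle|\leq C|\log\theta|^{-1}\cE^2+C(\eta\cE+E_0)\cE.
\end{equation}
For the second part we add $\partial_sY(-s)=0$ to $\partial_sY(s)$ and use \eqref{dY}:
\[
\langle\ell,Y(1)-Y(\theta)\rangle=\int_\theta^1\langle\ell,(P_{sh}+P_{-sh})\ell+Z_s+Z_{-s}\rangle\,ds.
\]
Write $\ell=\nu\mu+\Pi_\nu\ell$ with $\mu$ real. Both summands have $\|\cdot\|_{h,*}$-norm at most $C\cE$. We use Lemma~\ref{l:cancel} for the term that is quadratic in $\mu$, Lemma~\ref{l:P} for the terms containing $\Pi_\nu\ell$, and \eqref{Z} for the rest. This gives
\begin{equation}\label{large}
|\re\langle\ell,Y(1)-Y(\theta)\rangle|\leq C_\theta\big(\eta\cE+E_0+\|\Pi_\nu\ell\|_{h,*}\big)\cE.
\end{equation}
Insert \eqref{small} and \eqref{large} into \eqref{coer}. Fixing $\sigma$ and $\theta$ first and $\eta$ afterwards, we can absorb the terms with $\cE^2$ and arrive at
\begin{equation}\label{core}
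\cE\leq CE_0+C\|\Pi_\nu\ell\|_{h,*}.
\end{equation}

\step{Step 6: Discretization.} Take a $(\beta h)$-cover $B(y_l,r_l)$ of $\R^n$ and a smooth partition of unity $(\chi_l)$ subordinate to the doubled balls, with $|\nabla\chi_l|\leq C/r_l$. Let $\phi_l=\psi\chi_l$, discarding those that vanish.

Given $\|f\|_h\leq1$, let $f_l$ be its mean on $B(y_l,r_l)$ and put $f^\beta=\sum f_l\chi_l$. By Poincar\'e's inequality,
\[
\|f-f^\beta\|_2\leq C\beta,\qquad\|h\nabla_xf^\beta\|_2\leq C,\qquad\sum_lr_l^n|f_l|^2\leq C.
\]
So $\Phi=(1-s/\beta)_+\Pi_\nu(f-f^\beta)$ has $\|\nabla_h\Phi\|_{L^2(s>0)}\leq C\beta^{1/2}$. Now \eqref{Yeq} gives
\[
|\re\langle\Pi_\nu\ell,f-f^\beta\rangle|=|\re\langle\ell,\Phi(0)\rangle|\leq C\beta^{1/2}\cE.
\]
Treating $f^\beta$ by Cauchy--Schwarz, we get
\[
\|\Pi_\nu\ell\|_{h,*}\leq C\beta^{1/2}\cE+C\Big(\sum_lr_l^{-n}|\Pi_\nu k(\phi_l)|^2\Big)^{1/2}.
\]
For small $\beta$ the first term is absorbed in \eqref{core}, and \eqref{rellich} follows.
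\end{proof}

\section{From measures to reverse H\"older estimates}\label{s:stop}

In this section $A$ is almost balanced, and $\eta,\beta$ are the constants fixed above. We write $N_\delta(x)=\sup_{\delta\leq r\leq1}E_v(x,r)$.

\begin{lemma}\label{l:stop}
Given $M\geq1$ and $\eps\in(0,\frac18)$, there is $\Lambda=\Lambda(n,m,\kappa,M,\eps)$ with the following property. Let $v$ be a boundary solution in $T(0,8)$ with $E_v(0,8)\leq1$ and $|k|(B(0,4))\leq M$, and let $\delta\in(0,1]$. Then there are $\lambda\in[1,\Lambda]$ and balls $B(x_i,\rho_i)$ with $x_i\in B(0,2)$ and $\rho_i\leq\eps$ that cover $B(0,1)\cap\{N_\delta>\lambda\}$ and satisfy
\[
\lambda\sum_i\rho_i^n\leq\eps,\qquad E_v(x_i,s)\leq\lambda\quad(\rho_i\leq s\leq1).
\]
\end{lemma}

\begin{proof}
Let $K$ be a large integer and $\gamma=8K^{-2/(n+1)}$. Constants $C$ do not depend on $K$, $M$ or $\delta$.

\step{Step 1: Stopping heights.} Put $\lambda_0=K$ and $\lambda_{j+1}=K\lambda_j^2$. For $y\in B(0,3)$ let
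\[
s_j(y)=\sup\{s\leq1:E_v(y,s)>\lambda_j\},\qquad\sup\emptyset=0.
\]
By \eqref{triv}, $s_0\leq\gamma$ and $s_{j+1}\leq\gamma s_j$. By continuity, $E_v(y,s_j(y))=\lambda_j$ whenever $s_j(y)>0$. Define the $\eta$-heights
\[
h_j(x)=\max\Big\{\gamma^{j+1}\delta,\ \sup_{y\in B(0,3)}\big(2s_j(y)-\eta|x-y|\big)\Big\}.
\]
Then $h_0\leq2\gamma$, $h_{j+1}\leq\gamma h_j$, and
\begin{equation}\label{above}
E_v(x,h_j(x))\leq\lambda_j\qquad(x\in B(0,3)).
\end{equation}

\step{Step 2: A generation with little change of direction.} Take $3^n$ shifted dyadic grids, indexed by $\iota$, such that every ball lies in a cube of comparable diameter from one of them. Let $\cQ_j^\iota$ consist of the maximal cubes $Q$ of grid $\iota$ with $\diam Q\leq\inf_Qh_j$. These partitions of $\R^n$ become finer as $j$ increases.

Restrict $k$ to $B(0,4)$ and write $k=\xi|k|$ with $|\xi|=1$. Let $\xi_j^\iota$ be the conditional expectation of $\xi$ on $\cQ_j^\iota$ with respect to $|k|$. Martingale differences are orthogonal, so $\sum_j\int|\xi^\iota_{j+1}-\xi^\iota_j|^2\,d|k|\leq M$. By pigeonholing and Cauchy--Schwarz, there is $j\in\{0,\dots,K-1\}$ with
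\begin{equation}\label{pigeon}
\sum_\iota\int|\xi^\iota_{j+2}-\xi^\iota_j|\,d|k|\leq CMK^{-1/2}.
\end{equation}
We fix this $j$ and put $\lambda=\lambda_{j+1}$, $h=h_{j+1}$ and $\Lambda=\lambda_K$.

\step{Step 3: The Rellich inequality in this generation.} Let $B=B(z,R)$ belong to a $(ch_j)$-cover of $B(0,\frac52)$. We take $c=c(n)\leq\frac14$ so small that $3B$ lies in a grid cube of diameter at most $h_j(z)/2$. Then $3B$ lies in one cube of some $\cQ_j^\iota$. Hence there is a unit vector $\nu$ with $\Pi_\nu\xi_j^\iota=0$ on $3B$.

For large $K$ we have $h\leq\gamma h_j\leq R$ on $4B$, so Proposition~\ref{p:rellich} applies. By \eqref{triv}, \eqref{kphi} and \eqref{above},
\[
E_v(z,4R)\leq C\lambda_j,\qquad|k(\phi_l)|\leq C\lambda r_l^n.
\]
A cube of $\cQ^\iota_{j+2}$ that meets the support of $\phi_l$ has diameter at most $C\gamma r_l$. So it lies in $3B\cap B(y_l,4r_l)$, and $\phi_l$ oscillates by at most $C\gamma$ on it. On such a cube, $\xi-\xi^\iota_{j+2}$ has $|k|$-mean zero. Consequently,
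\[
\sum_l|\Pi_\nu k(\phi_l)|\leq C\int_{3B}\big(|\xi^\iota_{j+2}-\xi^\iota_j|+\gamma\big)\,d|k|.
\]
We insert these three bounds into \eqref{rellich}, sum over $B$ and use \eqref{pigeon}. Since $\lambda_j^2=\lambda/K$, this gives
\begin{equation}\label{I}
I:=\int_{B(0,5/2)}\frac1h\int_0^h|\nabla v|^2\,dt\,dx\leq C\lambda M(K^{-1/2}+\gamma).
\end{equation}

\step{Step 4: The covering.} Abbreviate $s=s_{j+1}$. Let $x\in B(0,1)$ with $N_\delta(x)>\lambda$. Then $s(x)\geq\delta$, so $h(x)$ equals the supremum in its definition. Choose $y$ with $2s(y)-\eta|x-y|\geq h(x)/2$. It follows that
\[
|x-y|<2s(y)/\eta\leq1,\qquad2s(y)\leq h(y)\leq h(x)+\eta|x-y|\leq4s(y).
\]
In particular, $s(y)\leq h\leq5s(y)$ on $B(y,s(y))$.

By Vitali's lemma, select points $x_i$ among these $y$ such that the balls $B(x_i,2s(x_i)/\eta)$ are disjoint and those of radius $\rho_i=10s(x_i)/\eta$ cover all such $x$. Then
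\[
\lambda^2\sum_i\rho_i^n\leq C\sum_i\frac1{s(x_i)}\iint_{T(x_i,s(x_i))}|\nabla v|^2\leq CI.
\]
Since also $\rho_i\leq10\gamma/\eta$, the claim follows from \eqref{I} for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:riesz}]
After localizing and rescaling, we are in the setting of Lemma~\ref{l:stop} for some $M$. We show that the singular part $k^s$ vanishes on $B(0,1)$. Write $k=\xi|k|$. By Besicovitch's differentiation theorem, $|k^s|$-almost every $x\in B(0,1)$ belongs, for some $r_0\in(0,1)$, to the set $F$ of points with
\[
\lim_{r\to0}\frac{|k|(B(x,r))}{r^n}=\infty,\qquad\fint_{B(x,r)}|\xi-\xi(x)|\,d|k|\leq\frac12\quad(r\leq r_0).
\]
It suffices to prove $|k|(F)=0$. For $x\in F$, $2r\leq r_0$ and $\phi=(1-|\cdot-x|/2r)_+$, the layer cake formula and \eqref{kphi} give
\[
|k|(B(x,r))\leq2\int\phi\,d|k|\leq4|k(\phi)|\leq Cr^nE_v(x,2r).
\]
Thus $N_\delta\to\infty$ on $F$ as $\delta\to0$. Apply Lemma~\ref{l:stop} with $8\eps\leq r_0$. If $B(x_i,\rho_i)$ meets $F$, the last display bounds its $|k|$-measure by $C\rho_i^nE_v(x_i,5\rho_i)\leq C\lambda\rho_i^n$. Therefore $|k|(F\cap\{N_\delta>\Lambda\})\leq C\eps$. Let $\delta\to0$ and then $\eps\to0$.
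\end{proof}

If the total variation is controlled at all scales, the lemma can be iterated.

\begin{proposition}\label{p:RH}
Let $v$ be a boundary solution in $T(x,8r)$ such that
\begin{equation}\label{L1}
|k|(B(y,s))\leq Ms^nE_v(y,2s)\qquad\text{whenever }T(y,2s)\subseteq T(x,8r).
\end{equation}
Then $k$ is a function, and for some $q\in(1,2]$ depending only on $n,m,\kappa,M$,
\[
\Big(\fint_{B(x,r)}|k(y)|^q+\sup_{s\leq r}E_v(y,s)^q\,dy\Big)^{1/q}\leq C_ME_v(x,8r).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{t:riesz}, $k$ is a function. By \eqref{L1} and Lebesgue's theorem, $|k(y)|\leq C_M\sup_{s\leq r}E_v(y,s)$ almost everywhere. So it suffices to bound the supremum.

Let $\Theta(\delta)$ be the supremum of $\int_{B(0,1)}N_\delta^q$ over all almost balanced $A$ with constant $\kappa$ and all $v$ that satisfy \eqref{L1} in $T(0,8)$ with $E_v(0,8)\leq1$. It is finite by \eqref{triv} and non-increasing in $\delta$. Apply Lemma~\ref{l:stop} to such a $v$.

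Outside the balls $B(x_i,\rho_i)$ we have $N_\delta\leq\lambda$. For $y\in B(x_i,\rho_i)$ and $\rho_i\leq s\leq1$, estimate \eqref{triv} gives $E_v(y,s)\leq C\lambda$. For the scales $\delta\leq s\leq\rho_i$, if there are any, we rescale $v/\lambda$ from $T(x_i,8\rho_i)$ to $T(0,8)$. The rescaled function is a competitor for $\Theta(\delta/\rho_i)\leq\Theta(\delta)$. Therefore
\[
\int_{B(0,1)}N_\delta^q\leq C\Lambda^q+\lambda^q\sum_i\rho_i^n\,\Theta(\delta)\leq C\Lambda^q+\eps\Lambda^{q-1}\Theta(\delta).
\]
Take $\eps=\frac1{10}$ and then $q\in(1,2]$ with $\Lambda^{q-1}\leq5$. We obtain $\Theta(\delta)\leq2C\Lambda^q$ and let $\delta\to0$.
\end{proof}

\section{Consequences of the maximum principle for general coefficients}\label{s:far}

In this section $A$ only satisfies Assumption~\ref{a:ell}. We assume \eqref{MP} and allow constants to depend on $M$.

\begin{lemma}\label{l:L1}
If $v$ is a boundary solution for $\cL^*$ in $T(x,2r)$, then its conormal derivative satisfies $|k|(B(x,r))\leq Cr^nE_v(x,2r)$.
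\end{lemma}

\begin{proof}
Assume $x=0$ and $r=1$. Let $f\in C_c^\infty(B(0,1))$ with $|f|\leq1$, and let $u=u_f$. Take a cutoff $\chi$ that is $1$ on $T(0,\frac43)$ and $0$ outside $T(0,\frac53)$. We test the equation for $v$ with $\chi u$ and the one for $u$ with $\chi v$. Subtraction gives
\[
|\langle k,f\rangle|\leq C\iint|\nabla\chi|\big(|\nabla v||u|+|v||\nabla u|\big).
\]
By \eqref{MP} and \eqref{fub}, $[u]_{T(0,2)}\leq C$. As $f$ vanishes outside $B(0,1)$, Caccioppoli's inequality bounds $\nabla u$ in $L^2$ on the support of $\nabla\chi$. Poincar\'e's inequality for $v$ finishes the proof.
\end{proof}

Now let $g$ be supported in $W(1,0)$ with $\|g\|_2=1$. Let $v\in\dot W^{1,2}_0$ solve $\cL^*v=g$, and let $k$ be its conormal derivative. Then $\|\nabla v\|_2\leq C$. Testing the equation for $v$ with $u_f$ and the one for $u_f$ with $v$, we find
\begin{equation}\label{rep}
\langle g,u_f\rangle=-\langle k,f\rangle.
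\end{equation}
So $k$ is an averaged elliptic measure, and \eqref{MP} gives $|k|(\R^n)\leq C$. Put
\[
\cA_j=\{X\in\R^{1+n}_+:2^j\leq|X|<2^{j+1}\},\qquad a_j=2^{j(n-1)}[v]_{\cA_j}.
\]

\begin{proposition}\label{p:sum}
We have $\sum_{j\geq0}a_j\leq C$.
\end{proposition}

To recover $v$ from $k$, we use a substitute for Holmgren's theorem. It is based on analyticity in $t$.

\begin{lemma}\label{l:holm}
Let $H\geq1$ and $\eps>0$. Every boundary solution $w$ for $\cL^*$ in $\Omega=(0,H+3)\times B(0,4)$ whose conormal derivative $k$ is a measure satisfies
\[
\|w\|_{L^2((0,H)\times B(0,1))}\leq\eps\|w\|_{L^2(\Omega)}+C_{H,\eps}|k|(B(0,4)).
\]
\end{lemma}

\begin{proof}
Otherwise there are coefficients $A_i$ with constant $\kappa$ and solutions $w_i$ with $\|w_i\|_{L^2(\Omega)}=1$ and $|k_i|(B(0,4))\to0$, for which the left-hand side is at least $\eps$. Extend $w_i$ by zero to $t<0$. Let $O=(-H-2,H+2)\times B(0,3)$.

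By the estimates of Caccioppoli and Meyers, $(w_i)$ is bounded in $W^{1,p}$ on a neighborhood of $\overline O$ for some $p>2$. We may assume $w_i\to w$ in $L^2(O)$, and then $w\neq0$ on $(0,H)\times B(0,1)$.

Multiply $\cL_i^*w_i=k_i\otimes\delta_{t=0}$ by a cutoff that is $1$ on $O$ and supported in that neighborhood. The resulting distributions are bounded in $W^{-1,p}(\R^{1+n})$. They tend to zero as measures, hence in $W^{-1,s}$ for $1<s<\frac{n+1}n$. By interpolation they tend to zero in $W^{-1,2}$. Solving Dirichlet problems in $O$, we find exact solutions $\widetilde w_i$ in $O$ with $w_i-\widetilde w_i\to0$ in $W^{1,2}(O)$.

Applying Caccioppoli's inequality $j$ times on nested cylinders gives $\|\partial_t^j\widetilde w_i\|_{L^2(O')}\leq(Cj)^j$ on $O'=(-H-1,H+1)\times B(0,2)$. The limit $w$ inherits these bounds. So it is analytic on $(-H-1,H+1)$ with values in $L^2(B(0,2))$. Since it vanishes for $t<0$, it vanishes on $O'$, a contradiction.
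\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sum}]
Let $\eps=2^{-n-1}/5$. We choose a large integer $J$, put $d=2^{-J}$, and consider $j\geq J+2$. The function $w(X)=2^{j(n-1)}v(2^jX)$ is a solution in $|X|>d$ with $[w]_{\cA_i}=a_{j+i}$. This scaling preserves the total variation of the conormal derivative.

The inequalities of Caccioppoli, Sobolev and H\"older show that, for $J$ large enough,
\[
|\cA_0|^{-1/2}\|w\|_{L^2(\cA_0\cap\{|x|<8d\})}\leq\eps(a_{j-1}+a_j+a_{j+1}).
\]
Cover the rest of $\cA_0$ by finitely many cylinders $(0,2)\times B(y,d)$ with $8d\leq|y|\leq2$. The enlarged cylinders $(0,2+3d)\times B(y,4d)$ lie in $\{d<|X|<4\}$. We apply the rescaled Lemma~\ref{l:holm} to each of them, with a parameter that is small in terms of $\eps$ and $J$. Altogether,
\[
a_j\leq\eps(a_{j-1}+a_j+a_{j+1})+\frac\eps J\sum_{i=j-J}^{j+1}a_i+C|k|\big(\{2^{j-J}\leq|x|\leq2^{j+2}\}\big).
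\]
Hardy's inequality gives $a_j\leq C2^{jn}$. Hence the partial sums $\Sigma_N=\sum_{j=0}^Na_j$ satisfy $\Sigma_N\leq C2^{Nn}$. Summing the last display, we also get $\Sigma_N\leq C+2^{-n-1}\Sigma_{N+1}$. Iterating the second inequality and using the first one, we conclude that $\Sigma_N\leq2C$.
\end{proof}

Let $u$ be a solution for $\cL$ and let $\chi$ be a Lipschitz cutoff with bounded support that equals $1$ on $W(1,0)$. Suppose that $\chi u\in\dot W^{1,2}_0$ and that $\chi v$ is a test function for $u$. The computation in Lemma~\ref{l:L1} gives
\begin{equation}\label{green}
|\langle g,u\rangle|\leq C\iint|\nabla\chi|\big(|\nabla v||u|+|v||\nabla u|\big).
\end{equation}
For $j\geq2$ we fix $\chi_j$ equal to $1$ on $|X|\leq\frac542^j$ and to $0$ on $|X|\geq\frac742^j$, with $|\nabla\chi_j|\leq C2^{-j}$.

As in Datko's theorem for semigroups~\cite{Dt}, summability improves to exponential decay.

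\begin{theorem}\label{t:DG}
For every $A$ satisfying Assumption~\ref{a:ell}, the weak maximum principle implies the boundary De Giorgi estimate \eqref{DG}.
\end{theorem}

\begin{proof}
Let $j\geq2$. For a boundary solution $u$ in $T(0,2^{j+1})$, estimate \eqref{green} with $\chi_j$ and Caccioppoli's inequality give
\begin{equation}\label{aj}
|\langle g,u\rangle|\leq Ca_j[u]_{T(0,2^{j+1})}.
\end{equation}
The same holds for every $W(t,y)$ after translation and dilation.

Now let $u$ be a boundary solution in $T(x,R)$. Let $r\leq R/100$, $y\in B(x,2r)$ and $t\leq r$. Use \eqref{aj} with $R/4<2^{j+1}t\leq R/2$ and $a_j\leq C$, and take the supremum over $g$. This yields $[u]_{W(t,y)}\leq C[u]_{T(x,R)}$. By \eqref{fub},
\begin{equation}\label{bdd}
[u]_{T(x,r)}\leq C[u]_{T(x,R)},
\end{equation}
which is also trivially true for $R/100\leq r\leq R$.

Next, let $r=2^{-N-3}R$. For each $g$, Proposition~\ref{p:sum} provides $j\in\{2,\dots,N+1\}$ with $a_j\leq C/N$. Since $2^{j+1}t\leq R/2$, we can combine \eqref{aj} with \eqref{bdd} centered at $y$. We get $[u]_{W(t,y)}\leq CN^{-1}[u]_{T(x,R)}$. For large $N$, estimate \eqref{fub} gives $[u]_{T(x,r)}\leq\frac12[u]_{T(x,R)}$. Iteration proves \eqref{DG}.
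\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\step{(i) $\Rightarrow$ (ii).} We use $g,v,k,a_j$ from Section~\ref{s:far}. The matrix $A^*$ is almost balanced. By Lemma~\ref{l:L1}, Proposition~\ref{p:RH} applies to $v$ in every box that avoids $W(1,0)$.

Covering $B(0,8)$ by balls of radius $\frac1{16}$ gives $\|k\|_{L^q(B(0,8))}\leq C$. For $j\geq3$, we cover $\{2^j\leq|x|<2^{j+1}\}$ by balls of radius $2^{j-5}$ and also use Caccioppoli's inequality. This gives
\[
\Big(\fint_{2^j\leq|x|<2^{j+1}}|k|^q\Big)^{1/q}\leq C2^{-jn}(a_{j-1}+a_j+a_{j+1}).
\]
Let $p=q'\geq2$. By \eqref{rep}, H\"older's inequality and Proposition~\ref{p:sum},
\[
|\langle g,u_f\rangle|\leq C\,\mathcal M(|f|^p)(0)^{1/p}.
\]
The supremum over $g$ bounds $[u_f]_{W(1,0)}$. Translation and dilation give (ii).

\step{(ii) $\Rightarrow$ (iii).} The maximal theorem gives solvability for every exponent larger than $p$, including $\infty$. Then Theorem~\ref{t:DG} gives \eqref{DG}.

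\step{(iii) $\Rightarrow$ (i).} This is the usual summation over annuli, compare~\cite{DK}. Fix $(t,x)$. Split $f=\sum_{j\geq0}f_j$ smoothly with $|f_j|\leq|f|$, where $f_j$ is supported in $B(x,2^{j+2}t)$ and vanishes on $B(x,2^jt)$ for $j\geq1$. For $j\geq1$, estimates \eqref{DG} and \eqref{fub} yield
\[
[u_{f_j}]_{W(t,x)}\leq C2^{-j\alpha}[u_{f_j}]_{T(x,2^jt)}\leq C2^{-j\alpha}(2^jt)^{-n/p}\|f_j\|_p\leq C2^{-j\alpha}\|f\|_\infty.
\]
For $j=0$ the final bound follows from \eqref{fub} alone. Now sum over $j$.

\step{Existence.} Let $f\in C_c^\infty$ have the $C_c^\infty$-extension $F$, and put $w=u_f-F$. By Hardy's inequality and Fubini's theorem,
\[
\int\sup_{t\leq\eps}[w]^2_{W(t,x)}\,dx\leq C\eps\|\nabla w\|_2^2.
\]
So $u_f\to f$ non-tangentially almost everywhere. For $f\in L^r$ with $r>p$, take $f_i\in C_c^\infty$ tending to $f$ in $L^r$. By (ii), the $u_{f_i}$ converge in $L^2_{\mathrm{loc}}$ to a solution $u$ with $\|\NT(u-u_{f_i})\|_r\leq C\|f-f_i\|_r$. This maximal estimate transfers almost everywhere convergence to $u$.

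\step{Uniqueness.} Let $u$ be a solution with $\NT u\in L^r$ and non-tangential limit zero almost everywhere. Apply \eqref{green} with $\chi=\chi_j\,\zeta(t/\eps)$, where $\zeta=0$ on $(0,1)$ and $\zeta=1$ on $(2,\infty)$.

By the inequalities of Caccioppoli and Poincar\'e, the part containing $\zeta'$ is at most
\[
C\int_{|x|<2^{j+2}}E_v(x,2\eps)\sup_{t\leq2\eps}[u]_{W(t,x)}\,dx.
\]
Proposition~\ref{p:RH} dominates the first factor in $L^q_{\mathrm{loc}}$, and $r>q'$. So this part tends to zero as $\eps\to0$ by dominated convergence.

On the support of $\nabla\chi_j$, Caccioppoli's and Hardy's inequalities and \eqref{fub} give
\[
\|\nabla v\|_2+\|v/t\|_2\leq Ca_j2^{j\frac{1-n}2},\qquad\|u\|_2+\|t\nabla u\|_2\leq C2^{j\frac{n+1}2-j\frac nr}\|\NT u\|_r.
\]
Hence $|\langle g,u\rangle|\leq Ca_j2^{-jn/r}\|\NT u\|_r$, which tends to zero as $j\to\infty$. Thus $u=0$ on $W(1,0)$, and on every Whitney region by translation and dilation. \qed

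\section{Open problems}\label{s:open}

We do not know whether Theorems~\ref{t:main} and~\ref{t:riesz} hold for all $t$-independent coefficients. For real non-symmetric equations, all assertions of Theorem~\ref{t:main} are true by~\cite{HKMP}. However, the examples in~\cite{KKPT} have positive Poisson kernels that are not locally in $L^2$, so Proposition~\ref{p:rellich} fails for them. Since Sections~\ref{s:far} and~\ref{s:proof} use the structure of $A$ only through Proposition~\ref{p:RH}, a proof of Lemma~\ref{l:stop} for general $A$ would settle the question.

A second problem is whether an $L^1$-bound similarly characterizes solvability of the Neumann problem. By a recent example of Mourgoglou~\cite{Mo}, that problem can fail for every finite exponent even when $A$ is real and $t$-independent.

\end{document}
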